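\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}

\title[Blind detector sets]{Blind detector sets in thermoacoustic tomography with variable sound speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which sets of detectors determine the initial pressure in a medium with a variable speed, when the signals are recorded for all times. For any bounded measurable speed, in any dimension, we show that a set which fails to do so lies in the zero set of a harmonic polynomial. In the plane, for detectors outside a convex body containing the source and the inhomogeneity, we give a necessary and sufficient condition: uniqueness fails in some medium exactly when the set lies in a Coxeter system of lines with vertex in the body, up to finitely many points. Every other set determines the whole exterior wave, even if the medium is anisotropic and unknown. The same condition is necessary and sufficient for cylindrical arrays in three dimensions.
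\end{abstract}

\maketitle

\section{Introduction}
In thermoacoustic tomography, a body heated by a short pulse emits a pressure wave, and one wants to recover the initial pressure from the signals recorded by a set of detectors. The detectors rarely surround the body, so one has to know which sets of detectors are enough. We refer to \cite{KK} for the physical background and for a survey of this question.

By a \emph{medium} we mean an operator $P$ in $\R^n$, $n\ge2$, of one of two kinds. The first is $P=-c^2\Delta$, where the speed $c$ is measurable and lies between two positive constants. The second is the operator studied by Stefanov and Uhlmann \cite{SU},
\begin{equation}\label{P}
P=\frac{c^2}{\sqrt{\det g}}\,(-\i\partial_j+a_j)\,g^{jl}\sqrt{\det g}\,(-\i\partial_l+a_l)+q,
\end{equation}
where the metric $g$, the field $a$, and the functions $c>0$, $q\ge0$ are smooth and real. We fix a bounded open convex set $\Omega$ and assume that $P=-\Delta$ outside a compact subset of $\Omega$. The pressure $u$ solves
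\begin{equation}\label{wave}
\left\{
\begin{array}{rcll}
(\partial_t^2+P)u&=&0&\mbox{in $\R\times\R^n$},\\
u|_{t=0}&=&f,\\
\partial_tu|_{t=0}&=&0,
\end{array}\right.
\end{equation}
where the \emph{source} $f\in L^2$ has compact support in $\Omega$. It is even in $t$. Given an arbitrary set $\Gamma\subset\R^n$, the measurements are
\[
\Lambda_\Gamma f:=u|_{\R\times\Gamma}.
\]
We call $\Gamma$ \emph{blind} for $f$ if $\Lambda_\Gamma f=0$. Uniqueness fails exactly when $\Gamma$ is blind for some $f\ne0$.

When $P=-\Delta$, much is known about blind sets. They lie in zero sets of harmonic polynomials, an observation that goes back to Lin and Pinkus, see \cite{AQ}. Agranovsky and Quinto \cite{AQ} proved that a blind set in the plane lies, up to finitely many points, in a \emph{Coxeter system}: a union of $N\ge1$ lines through one point, the vertex, with angle $\pi/N$ between neighbors. They conjectured that blind hypersurfaces in higher dimensions are cones; see \cite{A,AQ2,AmK} for results in that direction. These results rest on the representation of $u$ by spherical means, which makes the set of all blind points algebraic.

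For a variable speed there is no such representation, and the results known to us require a special position of the detectors. Closed surfaces are treated in \cite{AK}. Open pieces of a strictly convex surface enclosing the source and the inhomogeneity are treated in \cite[Theorem~2]{SU}, following the constant speed argument of Finch, Patch and Rakesh \cite{FPR}. Those arguments do not apply to a general curved piece that receives waves from both sides, or to a set with no interior in any surface.

In this paper the set $\Gamma$ is arbitrary. In Section~\ref{sec_any} we show that the Lin--Pinkus restriction holds for every bounded measurable speed, in every dimension, wherever the detectors are. Our main result, Theorem~\ref{thm_plane} in Section~\ref{sec_plane}, describes all planar sets outside $\Omega$ that are blind in some medium. They turn out to be the ones that are blind already for the constant speed. Theorem~\ref{thm_cyl} gives the same description for cylindrical arrays in $\R^3$. We make no assumption on the geodesic flow; in particular, the medium may be trapping.

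Unlike \cite{SU}, we use the data for all times, and we prove no stability estimate. We also do not obtain a full classification for $n\ge3$; the obstacles are discussed in Section~\ref{sec_ig}.

\section{Arbitrary detector sets}\label{sec_any}
The operator $P$ is non-negative and self-adjoint, with domain $H^2$, in a weighted $L^2$ space, and $u=\cos(t\sqrt P)f$. Convolve $u$ in $t$ with an even function in $C_0^\infty(\R)$ of small support. This replaces $f$ by a source with slightly larger support that belongs to the domain of every power of $P$. By elliptic regularity, the new $u$ is bounded and continuous, and it is smooth where $P=-\Delta$. For $f\in L^2$, the statement $u(\cdot,x)=0$ means that all such convolutions vanish at $x$. Since they converge to $u$, it is enough to prove our theorems for these more regular sources, and we consider only those from now on. For $\Im k>0$, we then have pointwise
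\begin{equation}\label{lap}
(P-k^2)^{-1}f=\frac{\i}{k}\int_0^\infty e^{\i kt}u(t,\cdot)\,\d t .
\end{equation}
Thus $x$ is blind if and only if \eqref{lap} vanishes at $x$ for all $k$.

Throughout, $K\subset\Omega$ is a compact convex set whose interior contains the supports of $f$ and of the perturbation $P+\Delta$.

\begin{lemma}\label{lem_trap}
If $u(t,\cdot)$ vanishes outside a fixed compact set for all $t$, then $f=0$.
\end{lemma}

\begin{proof}
The closed span of the functions $u(t,\cdot)$ is invariant under $\cos(t\sqrt P)$, hence under $(P+1)^{-1}$. Its elements are supported in a fixed compact set, so $(P+1)^{-1}$ is compact on it. If $f\ne0$, we get a compactly supported eigenfunction of $P$. This contradicts unique continuation for elliptic equations \cite[Theorem~17.2.6]{H3}.
\end{proof}

We will work with small $k$. Call a function of $k$, with values in a Banach space, \emph{admissible} if it has the form $\Phi(k,k\log k)$ with $\Phi$ holomorphic near the origin of $\C^2$. Such a function is holomorphic for $|k|$ small and $|\arg k|<\pi$, and it has a convergent expansion
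\begin{equation}\label{exp}
\sum_{0\le m\le j}k^j(\log k)^m\,\Phi_{jm}.
\end{equation}
If some coefficient is non-zero, take the least $j$, and then the greatest $m$, with $\Phi_{jm}\ne0$. We call this $\Phi_{jm}$ the \emph{leading coefficient}. It is the limit of \eqref{exp} divided by $k^j(\log k)^m$, as $k\to0+$. In particular, an admissible function that vanishes for small $k>0$ has zero coefficients.

Let $G_k$ be the outgoing fundamental solution of $-\Delta-k^2$. By the series for the Hankel functions, $kG_k$ is an entire function of $(k,k\log k)$ with values in $L^1_{\rm loc}$. Its coefficients have the form $|x|^i(\alpha+\beta\log|x|)$ with $i\ge2-n$; for $n=2$, only even $i$ occur. We recall Rellich's lemma \cite{CK}: an outgoing solution of $(\Delta+k^2)v=0$ outside $K$, $k>0$, vanishes there if its far field pattern does. This is the case, in particular, if $v$ is real, or if it solves the equation in all of $\R^n$.

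\begin{theorem}\label{thm_poly}
Let $P=-c^2\Delta$, with $c$ measurable, and let $n\ge2$. If $\Gamma\subset\R^n$ is blind for some $f\ne0$, then a non-zero real harmonic polynomial vanishes on $\Gamma$.
\end{theorem}

\begin{proof}
Taking the real or the imaginary part, we may assume that $f$ is real. Set $\rho=c^{-2}$ and $v_k=(P-k^2)^{-1}f$. Then $v_k=G_k*F_k$, where $F_k=\rho f+k^2(\rho-1)v_k$ is supported in $K$ and solves
\[
F_k=\rho f+(\rho-1)\,k^2G_k*F_k .
\]
The operator on the right is admissible on $L^\infty(K)$ and vanishes at $k=0$. By a Neumann series, $F_k$ is admissible. Hence $v_k$ extends analytically to small $k>0$, and
\[
kv_k=\sum k^j(\log k)^mV_{jm}
\]
locally uniformly in $\R^n$. Each $V_{jm}$ is a finite sum of convolutions of coefficients of $kG_k$ with bounded functions supported in $K$. It is therefore continuous and of polynomial growth. By \eqref{lap}, every $V_{jm}$ vanishes on $\Gamma$.

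Suppose that all $V_{jm}$ are real. Then for small $k>0$, $v_k$ is real and outgoing, so it vanishes outside $K$. By analyticity in $k$ and \eqref{lap}, so does $u$. This contradicts Lemma~\ref{lem_trap}.

Therefore the series $\sum k^j(\log k)^m\Im V_{jm}$ has a leading coefficient $H\ne0$. Since $\rho f$ is real, we have
\[
(\Delta+k^2\rho)\Im v_k=0\quad\mbox{in $\R^n$},\qquad 0<k\ll1 .
\]
Normalize and let $k\to0$ to get $\Delta H=0$ in $\R^n$. A harmonic function of polynomial growth is a polynomial, and $H=0$ on $\Gamma$.
\end{proof}

\begin{corollary}\label{cor_1}
Let $P=-c^2\Delta$. Then $\Lambda_\Gamma f$ determines $f$ in each of the following cases.

(a) $\Gamma$ is a non-empty open piece of a compact connected real analytic hypersurface.

(b) $\Gamma$ is not contained in any algebraic hypersurface.
\end{corollary}

Indeed, in (a) a harmonic polynomial vanishing on $\Gamma$ vanishes on the whole hypersurface, and it is zero by the maximum principle. The hypersurface need not be convex, and it may cut through the source and the inhomogeneity. Case (b) includes single curves, and even convergent sequences. An example is the image of any bounded infinite set under $s\mapsto(e^{\lambda_1s},\dots,e^{\lambda_ns})$, with $\lambda_1,\dots,\lambda_n$ rationally independent.

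\begin{remark}
Harmonic polynomials do produce blind sets. If $c$ is radial, $h$ is a homogeneous harmonic polynomial, and $f=\chi(|x|)h(x)$, then $\{h=0\}$ is blind by separation of variables.
\end{remark}

\begin{remark}
Low frequency expansions have been used in thermoacoustic tomography to compare two speeds from complete data, see \cite{KU,KM,LU}. The point here is that the imaginary part contains no source term, so its leading coefficient is harmonic in the whole space.
\end{remark}

\section{Exterior detectors in the plane}\label{sec_plane}
In this section $P$ is a medium of either kind and, until Section~\ref{sec_cyl}, $n=2$. Theorem~\ref{thm_poly} leaves open the possibility that an inhomogeneity makes a curved arc blind, a piece of a hyperbola for instance. For the operator \eqref{P}, it gives no information. The next theorem settles the question for detectors outside $\Omega$.

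\begin{theorem}\label{thm_plane}
Let $\Gamma$ be any subset of $\R^2\setminus\Omega$. The following are equivalent.

(a) There are media $P_1,P_2$ and sources $f_1,f_2$ whose solutions $u_1,u_2$ coincide on $\R\times\Gamma$ but not on all of $\R\times(\R^2\setminus\Omega)$.

(b) $\Gamma$ is blind for some non-zero source in some medium.

(c) $\Gamma$ is blind for some non-zero $f\in C_0^\infty(\Omega)$ when $P=-\Delta$.

(d) $\Gamma$ is contained in the union of a finite set and a Coxeter system with vertex in $\Omega$.
\end{theorem}

\begin{corollary}\label{cor_2}
Let $\Gamma\subset\R^2\setminus\Omega$ contain an arc that is not straight, or an infinite set with no three points on a line. Then $\Lambda_\Gamma f$ determines $f$ in every medium. If the medium is unknown, $\Lambda_\Gamma f$ still determines $u$ everywhere outside $\Omega$.
\end{corollary}

Here an arc is a $C^1$ arc. Clearly (c) implies (b), and (b) implies (a) by Lemma~\ref{lem_trap}, with $f_2=0$. We prove that (a) implies (d) in Section~\ref{sec_uniq}, and that (d) implies (c) in Section~\ref{sec_non}.

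The idea of the main implication is as follows. A blind arc must continue to infinity. There it can be complexified, and we can go once around the point at infinity. The outgoing wave has a logarithmic branch, and the coefficient of the logarithm solves the \emph{free} Helmholtz equation in the whole plane. That coefficient must vanish on the curve too. This eliminates the medium and shows that the curve is algebraic. An orthogonality argument then shows that it is a line.

\subsection{Uniqueness.}\label{sec_uniq}
We first isolate the properties of $u_1-u_2$ that we need. An \emph{exterior wave} is a smooth solution $u$ of $(\partial_t^2-\Delta)u=0$ in $\R\times(\R^2\setminus K)$ with the following properties. It vanishes for $t\le0$ and for $|x|\ge C(1+|t|)$, and it is bounded by a power of $1+|t|$. Moreover, there are admissible functions $D(k)\not\equiv0$ and $F_k$, with values in $\C$ and $L^2(K)$ respectively, such that
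\begin{equation}\label{ext}
v_k(x):=(G_k*F_k)(x)=D(k)\int_0^\infty e^{\i kt}u(t,x)\,\d t,\qquad x\notin K,
\end{equation}
for small $k$ with $\Im k>0$.

By \eqref{lap} and Lemma~\ref{lem_low} in the appendix, a solution of \eqref{wave}, restricted to $x\notin K$ and replaced by zero for $t<0$, is an exterior wave. The difference of two exterior waves is one as well: use the product of the two functions $D$. It is therefore enough to prove the following.

\begin{proposition}\label{pr_ext}
Let $u\not\equiv0$ be an exterior wave, and let $S=\{x\notin K;\ u(\cdot,x)=0\}$. Then $S\setminus\Omega$ is contained in the union of a finite set and a Coxeter system with vertex in $K$.
\end{proposition}

We use two lemmas, proved after the proposition. The first is a version, for exterior waves, of a known principle: a surface that receives waves from one side only cannot be blind. See \cite{AmK,FPR,LQ} and \cite[Theorem~2]{SU}.

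\begin{lemma}\label{lem_tan}
If $S$ contains a smooth arc, then every tangent line of that arc meets $K$.
\end{lemma}

For a polynomial $p$, we write $p_j$ for its homogeneous part of degree $j$. A \emph{Herglotz wave} of frequency $k>0$ is a function of the form
\begin{equation}\label{herg}
U(x)=\frac1{2\pi}\int_{S^1}e^{\i kx\cdot\omega}g(\omega)\,\d\omega,\qquad g\in C^\infty(S^1).
\end{equation}
It extends to an entire function on $\C^2$, and it determines its density $g$.

\begin{lemma}\label{lem_line}
Let $p$ be a real polynomial in two variables, of degree $d\ge1$ and irreducible over $\C$. Assume that $p_d$ is a product of pairwise non-proportional real linear forms, and that $p_{d-1}=0$. Let $U_k$ be Herglotz waves of frequency $k$, not all zero, whose densities $g_k$ depend smoothly on $k$ in an interval. If every $U_k$ vanishes on the complex curve $\{p=0\}$, then $p$ is a linear form.
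\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pr_ext}]
Expand $kv_k=\sum k^j(\log k)^mV_{jm}$ outside $K$. The functions $v_k$ and $V_{jm}$ are real analytic there, and the $V_{jm}$ are not all zero. By \eqref{ext}, $S$ is the common zero set of the $v_k$ with $0<k\ll1$, and also of the $V_{jm}$. We identify $x$ with $z=x_1+\i x_2$ when convenient.

\smallskip
\emph{Step 1. The structure of $S$ near infinity.}
The leading coefficient of $kv_k$ is harmonic outside $K$. We claim that it is bounded near infinity. Let $K\subset\{|x|<R\}$. The $l$-th Fourier coefficient of $v_k$ on the circle of radius $r>R$ equals the one on the circle of radius $R$ multiplied by
\[
\frac{H^{(1)}_l(kr)}{H^{(1)}_l(kR)}\longrightarrow\Big(\frac Rr\Big)^{|l|},\qquad k\to0 .
\]
This proves the claim. Let $V\not\equiv0$ be the real or the imaginary part of the leading coefficient. Then $S\subset\{V=0\}$, and $V$ is harmonic at infinity.

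If $V(\infty)\ne0$, the set $\{V=0\}$ is bounded. Otherwise, $V=\Im\phi^{-l}$ near infinity, for some $l\ge1$ and some conformal map $\phi(z)=bz+O(1)$, $b\ne0$. In either case, outside a compact set, $\{V=0\}$ consists of finitely many curves
\begin{equation}\label{end}
\gamma(\zeta)=\zeta\omega+O(1),\qquad \zeta>\zeta_0,\quad\omega\in S^1,
\end{equation}
which we call \emph{ends}. Each $\gamma$ extends to a holomorphic map of $\{\zeta\in\C;\ |\zeta|>\zeta_0\}$ into $\C^2$ that still satisfies \eqref{end}. For $y\in K$ and $\zeta_0$ large,
\begin{equation}\label{r}
(\gamma(\zeta)-y)\cdot(\gamma(\zeta)-y)=\zeta^2\big(1+O(1/\zeta)\big),
\end{equation}
and the last factor has a single valued holomorphic logarithm.

By \eqref{r} and the form of the coefficients of $kG_k$, we have $V_{jm}(\gamma(\zeta))=A(\zeta)+B(\zeta)\log\zeta$ with $A$, $B$ meromorphic at infinity. Such a function either vanishes identically or has no large real zeros. Hence each end either lies in $S$, in which case we call it \emph{blind}, or meets $S$ in a bounded set.

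\smallskip
\emph{Step 2. A free wave vanishes on the blind ends.}
Set
\[
U_k(x)=\int J_0(k|x-y|)F_k(y)\,\d y .
\]
For $k>0$ this is a Herglotz wave with density $g_k(\omega)=\int e^{-\i ky\cdot\omega}F_k(y)\,\d y$. Up to a non-zero factor, $g_k$ is the far field pattern of $v_k$. By Rellich's lemma, the $U_k$ are not all zero.

The function $G_k(x)+(2\pi)^{-1}J_0(k|x|)\log|x|$ is an entire function of $x\cdot x$. By \eqref{r}, on any end
\[
v_k(\gamma(\zeta))=-\frac1{2\pi}\,U_k(\gamma(\zeta))\log\zeta+B_k(\zeta),
\]
with $B_k$ holomorphic and single valued for $|\zeta|>\zeta_0$. If the end is blind, the right-hand side vanishes for real $\zeta>\zeta_0$, hence on every branch of the logarithm. Subtracting two branches, we get
\begin{equation}\label{mono}
U_k(\gamma(\zeta))=0,\qquad|\zeta|>\zeta_0,\quad0<k\ll1 .
\end{equation}

\smallskip
\emph{Step 3. Blind ends are straight.}
Assume that there is a blind end. The function $U_k$ is admissible, and its coefficients are polynomials in $x$. Since $(\Delta+k^2)U_k=0$, the leading one is harmonic. By \eqref{mono}, we obtain a real harmonic polynomial $H\ne0$, of degree $N\ge1$, that vanishes on all blind ends. It is the imaginary part of a polynomial in $z$. After a translation, a rotation and a multiplication by a constant, we may assume that
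\begin{equation}\label{center}
H_N=\Im z^N,\qquad H_{N-1}=0 .
\end{equation}
We use these coordinates from now on.

Let $\gamma$ be a blind end, and let $p$, of degree $d$, be an irreducible factor of $H$ over $\C$ that vanishes on $\gamma$. The conjugate polynomial vanishes on $\gamma$ as well, so we may take $p$ real. Write $H=ph$. Then $p_dh_{N-d}=\Im z^N$ is a product of distinct real linear factors, so $p_d$ and $h_{N-d}$ are coprime. By \eqref{center},
\[
p_{d-1}h_{N-d}+p_dh_{N-d-1}=0 .
\]
Thus $p_d$ divides $p_{d-1}$, and therefore $p_{d-1}=0$.

The regular part of the complex curve $\{p=0\}$ is connected, so \eqref{mono} implies that $U_k$ vanishes on the whole curve. By Lemma~\ref{lem_line}, $p$ is a linear form. It divides $\Im z^N$.

Let $\mathcal L$ be the set of lines that contain a blind end. We have shown that they all belong to the Coxeter system $\{\Im z^N=0\}$, and that $U_k$ vanishes on each of them.

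\smallskip
\emph{Step 4. The remaining points.}
Suppose that infinitely many points of $S\setminus\Omega$ lie on no line of $\mathcal L$. By Steps 1 and 3 they form a bounded set, so they accumulate at a point outside $K$. The zero set of the harmonic function $V$ is locally a finite union of regular analytic arcs crossing transversally. One such arc contains an infinite convergent sequence of those points, and hence lies in $S$. Its maximal analytic continuation in $\{V=0\}$ is an immersed curve $\sigma\subset S$ that is relatively closed in $\R^2\setminus K$.

If $\sigma$ is unbounded, it contains a blind end. By analyticity it then lies on a line of $\mathcal L$, contrary to its choice. If $\sigma$ is bounded, $\dist(\cdot,K)$ attains its maximum over $\sigma$ at some point $x$. The tangent line at $x$ is perpendicular to the shortest segment from $x$ to $K$. Since $K$ is convex, that line misses $K$, which contradicts Lemma~\ref{lem_tan}.

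\smallskip
\emph{Step 5. The vertex.}
If $\mathcal L$ is empty, we are done. If it consists of one line, that line meets $K$ by Lemma~\ref{lem_tan}, and we place the vertex at a point of intersection. Assume that $\mathcal L$ contains two lines. We show that $0\in K$.

By uniqueness for the Cauchy problem, $U_k$ is odd with respect to both lines. Hence $U_k$ and $g_k$ are invariant under the product of the two reflections, a rotation $Q\ne I$ of finite order. By Rellich's lemma, $v_k\circ Q=v_k$ for large $|x|$.

If $0\notin K$, there is an open half-plane $\Pi\ni0$ disjoint from $K$. The half-planes $Q^j\Pi$ cover $\R^2$, because they contain $0$ and their normals sum to zero. On $Q^j\Pi$, consider the solution $v_k\circ Q^{-j}$ of the Helmholtz equation. Any two of these agree for large $|x|$, hence on the whole intersection of their domains, which is convex and unbounded. Together they define an outgoing solution in all of $\R^2$, equal to $v_k$ for large $|x|$. Then $v_k=0$ outside $K$ for all small $k>0$, so $u\equiv0$, a contradiction.
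\end{proof}

We now prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem_tan}]
Assume the opposite. Choose coordinates so that $K\subset\{x_2<0\}$ and the arc is $x_2=b+\beta(x_1)$ near $x^0=(0,b)$, with $b>0$ and $|\beta(x_1)|\le Mx_1^2$. Let $\Pi=\{x_2>0\}$. Define the first arrival time
\[
\psi(x)=\inf\{t;\ (t,x)\in\supp u\}\ge0,\qquad x\notin K .
\]
By Holmgren's theorem \cite[Theorem~8.6.8]{H1}, $\psi(y)\ge\psi(x)-|x-y|$ whenever $y$ lies in a disc centered at $x$ that misses $K$. Since $u\not\equiv0$ and $\R^2\setminus K$ is connected, $\psi$ is finite everywhere. It is Lipschitz on $\bar\Pi$ with constant $1$.

We use the following energy estimate. Let $W$ be $\Pi$, or a region in $\Pi$ between two smooth graphs. Let $\varphi$ be Lipschitz on $\bar W$, with $|\nabla\varphi|\le1$ a.e. Then
\begin{equation}\label{energy}
u_t=0\ \mbox{ for }x\in\partial W,\ t<\varphi(x)\quad\Longrightarrow\quad\psi\ge\varphi\ \mbox{ in $W$}.
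\end{equation}
Indeed, let $\theta$ be smooth and non-decreasing, zero on $(-\infty,0]$ and positive elsewhere. The derivative in $t$ of $\int_W\theta(\varphi-t)(|u_t|^2+|\nabla u|^2)\,\d x$ equals
\[
-\int_W\theta'(\varphi-t)\big(|u_t|^2+|\nabla u|^2+2\Re\,\bar u_t\nabla u\cdot\nabla\varphi\big)\,\d x\le0 .
\]
The integral vanishes for $t\le0$, hence for all $t$. This gives \eqref{energy}.

Apply \eqref{energy} first with $W=\Pi$ and $\varphi(x)=\min_{y\in\partial\Pi}(\psi(y)+|x-y|)$. We have $\varphi\ge\psi$, with equality on $\partial\Pi$, and so $\psi=\varphi$. Let $\psi$ be differentiable at $x\in\Pi$, and let $y$ be a minimizer. Then $\nabla\psi(x)=(x-y)/|x-y|$ and $|x-y|\le\psi(x)$. Consequently, there is $\delta>0$ such that
\[
\partial_2\psi\ge\delta\quad\mbox{a.e.\ near $x^0$}.
\]

Next, for $0<\eta\ll1$, set
\[
\chi=\eta-(x_2-b)-(M+1)x_1^2,
\]
and let $W$ be the region near $x^0$ that lies above the arc and where $\chi>0$. There $x_1^2<\eta$. If $\eta$ is small, then $\nabla\psi\cdot\nabla\chi\le-\delta/2$ and $|\nabla\chi|^2\le2$ in $W$. Hence $\varphi=\psi+\eps\chi$ satisfies $|\nabla\varphi|\le1$ for $0<\eps\le\delta/2$. Each point of $\partial W$ either lies on the arc, where $u_t=0$ for all $t$, or satisfies $\varphi=\psi$. By \eqref{energy}, $\psi\ge\psi+\eps\chi$ in $W$, which is impossible.
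\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_line}]
Set $e=x\cdot\nabla p-dp=\sum_j(j-d)p_j$. Since $p_{d-1}=0$, we have $\deg e\le d-2$. We will show that $e=0$. Then $p$ is homogeneous, and being irreducible, it is linear.

Fix $k$ with $U:=U_k\ne0$, and set
\[
Y=k\partial_kU_k-x\cdot\nabla U_k .
\]
By \eqref{herg}, $Y$ is the Herglotz wave of frequency $k$ with density $k\partial_kg_k$. Both $U$ and $\partial_kU_k$ vanish on $\{p=0\}$, so they are divisible by $p$ as entire functions. Write $U=pw$. Modulo multiples of $p$, we have $x\cdot\nabla U\equiv ew$. Therefore, for some entire function $\tilde w$,
\begin{equation}\label{div}
U=pw,\qquad Y+ew=p\tilde w .
\end{equation}

We first estimate $w$ and $\tilde w$ on $\R^2$. Let $(r,\theta)$ be polar coordinates, and let $\mathcal S^m$ be the class of smooth functions $h$ with $|\partial_\theta^jh|\le C_jr^m$ for all $j$ and $r\ge1$. Herglotz waves belong to $\mathcal S^{-1/2}$, by stationary phase and because $\partial_\theta$ acts on the density. As $r\to\infty$, the function $r^{-d}p(r,\cdot)$ tends in $C^\infty(S^1)$ to $p_d$, which has only simple zeros. By Taylor's formula in $\theta$ at the zeros of $p$, a smooth quotient $h/p$ with $h\in\mathcal S^m$ belongs to $\mathcal S^{m-d}$. Applying this twice to \eqref{div}, we get $w,\tilde w\in\mathcal S^{-d-1/2}$. Hence
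\[
ew,\ e\tilde w\in\mathcal S^{-5/2}\subset L^1(\R^2).
\]

Next, $U$ and $Y$ are bounded on $\C^2$ by $Ce^{k|\Im x|}$. If the quotient of such a function by a polynomial is entire, it satisfies the same bound up to a polynomial factor \cite[Theorem~7.3.2]{H1}. By the Paley--Wiener--Schwartz theorem \cite[Theorem~7.3.1]{H1}, the Fourier transforms of $ew$ and $e\tilde w$ are supported in the disc $|\xi|\le k$. They are continuous, so they vanish on the circle $|\xi|=k$. Thus $ew$ and $e\tilde w$ are orthogonal to every Herglotz wave of frequency $k$.

Since $p$ and $e$ are real, \eqref{div} now gives
\[
\int|ew|^2\,\d x=\int(p\tilde w-Y)\,\overline{ew}\,\d x=\int e\tilde w\,\overline U\,\d x-\int Y\,\overline{ew}\,\d x=0 .
\]
The function $w$ is entire and not identically zero, so $e=0$.
\end{proof}

\subsection{Non-uniqueness.}\label{sec_non}
It remains to show that (d) implies (c). This is the easy half of the Agranovsky--Quinto theorem \cite{AQ}, except that we need a source with arbitrarily small support.

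Let the Coxeter system be $\{\Im z^N=0\}$, with $0\in\Omega$. Let the additional points of $\Gamma$ have polar coordinates $(r_i,\theta_i)$, $r_i>0$, $i=1,\dots,M$. Take a real radial function $\chi\ne0$ in $C_0^\infty(\Omega)$, and real polynomials $b_j$, and set
\[
f=\sum_{j=1}^{2M+1}(-1)^{jN}\,b_j(-\Delta)\Im(\partial_1+\i\partial_2)^{jN}\chi .
\]
The terms have different angular frequencies, so $f\ne0$ unless all $b_j$ vanish. For $P=-\Delta$,
\[
u=\frac1{2\pi}\int_0^\infty\cos(tk)\,\hat\chi(k)\sum_jb_j(k^2)\,k^{jN}J_{jN}(kr)\sin(jN\theta)\,k\,\d k .
\]
This vanishes on the Coxeter system. By the recurrence relation for Bessel functions, $k^lJ_l(kr_i)$ is a combination of $J_0(kr_i)$ and $kJ_1(kr_i)$ with coefficients in $\R[k^2]$. So the sum under the integral vanishes at all $(r_i,\theta_i)$ as soon as the $b_j$ satisfy $2M$ homogeneous linear equations over $\R[k^2]$. There are $2M+1$ unknowns, so a non-trivial polynomial solution exists. This completes the proof of Theorem~\ref{thm_plane}. \qed

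\subsection{Cylindrical arrays.}\label{sec_cyl}
Let $n=3$, write $x=(x',x_3)$, and let $\Omega'$ be the projection of $\Omega$ to the $x'$-plane. The medium depends on all three variables, so the equation does not reduce to a planar one inside $\Omega$. Proposition~\ref{pr_ext} applies nevertheless, because it involves the exterior only.

\begin{theorem}\label{thm_cyl}
Let $\Gamma=\Gamma'\times I$, where $\Gamma'\subset\R^2\setminus\Omega'$ and $I$ is a non-empty open interval. Then each of the statements (a), (b), (c) of Theorem~\ref{thm_plane}, read in $\R^3$, holds if and only if $\Gamma'$ is contained in the union of a finite set and a Coxeter system with vertex in $\Omega'$.
\end{theorem}

\begin{proof}
As before, (c) implies (b), and (b) implies (a). Assume (a). Let $u=u_1-u_2$ for $t\ge0$ and $u=0$ for $t<0$, and let $K'$ be the projection of $K$. The transforms \eqref{lap} are real analytic outside $K$. Hence $u$ vanishes on $\R\times\Gamma'\times\R$, and it does not vanish identically on $\{x'\notin K'\}$. Since $u$ has compact support in $x_3$ for each $t$, there is a least $j\ge0$ for which
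\[
u^{(j)}(t,x')=\int x_3^j\,u(t,x',x_3)\,\d x_3,\qquad x'\notin K',
\]
is not identically zero. By minimality, $u^{(j)}$ solves the planar wave equation. It vanishes on $\R\times\Gamma'$, and it has the support and growth properties of an exterior wave.

To check \eqref{ext}, denote by $G^{(n)}_k$ the fundamental solution in $\R^n$. For $\Im k>0$, the Fourier transform of $G_k^{(3)}$ in $x_3$ is $G^{(2)}_{\kappa}(x')$, with $\kappa^2=k^2-\xi_3^2$. So the moments of $G_k^{(3)}$ in $x_3$ are constant multiples of the functions $(k^{-1}\partial_k)^iG_k^{(2)}$. By Lemma~\ref{lem_low}, there is then an admissible $D\not\equiv0$ such that
\[
v_k:=D(k)\int_0^\infty e^{\i kt}u^{(j)}\,\d t
\]
is admissible in $C^1$ on compact subsets of $\R^2\setminus K'$. Let $\chi$ be smooth, zero near $K'$, and equal to $1$ outside a compact convex set $K''\subset\Omega'$. Then $\chi v_k=G^{(2)}_k*F_k$ with $F_k=-[\Delta,\chi]v_k$ admissible. Thus $u^{(j)}$ is an exterior wave outside $K''$. It is not zero there, by the analyticity of $v_k$. Proposition~\ref{pr_ext} gives the stated condition on $\Gamma'$.

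Conversely, assume that condition. Choose $f'(x')$ as in Section~\ref{sec_non}, with small support, and $\chi(x_3)$ so that $f=f'\chi$ is a non-zero element of $C_0^\infty(\Omega)$. For $P=-\Delta$, a point $x$ is blind if and only if $e^{t\Delta}f(x)=0$ for all $t>0$. The heat flow of a product is the product of the heat flows, so $\Gamma'\times\R$ is blind for $f$.
\end{proof}

\begin{remark}
The case $j=0$ of this argument applies to detectors that integrate the pressure along lines. Unless $\Gamma'$ is one of the exceptional sets, the integrals of $u$ along the vertical lines over $\Gamma'$ determine its integrals along all vertical lines that miss $\Omega$, whatever the medium is.
\end{remark}

\section{Blind sets and integral geometry}\label{sec_ig}
If $P=-\Delta$, a point is blind exactly when $f$ integrates to zero over all spheres centered at it. In that case, Theorem~\ref{thm_poly} is the Lin--Pinkus observation. The classification in \cite{AQ} follows from Theorem~\ref{thm_plane} applied to a large disc, because the blind set is then algebraic, and each of its one-dimensional components divides a harmonic polynomial and is unbounded. The proof in \cite{AQ} uses the asymptotes of harmonic curves, as we do in Step~3. It then rules out curved components by a microlocal support theorem, which needs the source of the free wave to have compact support. The free waves $U_k$ of Step~2 come from sources $F_k$ that depend on the frequency, so that theorem is not available. Lemma~\ref{lem_line} takes its place.

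Two steps of our proof are special to the plane. In odd dimensions $G_k$ has no logarithmic term, so Step~2 has no direct analogue. For $n\ge3$, the part of degree $N-1$ of a harmonic polynomial cannot in general be removed by a translation, so \eqref{center} is not available. For this reason we do not know whether a variable speed in $\R^3$ can make a non-conical surface blind. By Theorem~\ref{thm_poly}, such a surface would have to be algebraic.

Finally, Theorem~\ref{thm_plane} identifies the sets that are blind in \emph{some} medium. It does not say for which media a given Coxeter system is blind. Invariance of the medium under the reflections in its lines is sufficient, and we do not know whether it is necessary. That question is close to the problem of recovering both the speed and the source \cite{KU,KM,LU}. Corollary~\ref{cor_2} shows that for this problem, with data for all times, a curved arc carries the same information as a closed curve around the body.

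\appendix
\section{The resolvent at low frequencies}
Expansions of the kind below are due to Vainberg \cite{V}. We include a proof of the form we need, for both kinds of media. It uses the standard parametrix of \cite{SZ}.

\begin{lemma}\label{lem_low}
Let $n=2$ or $3$, and let $P$, $f$, $K$ be as in Section~\ref{sec_any}. There are admissible functions $D(k)\not\equiv0$ and $F_k$, with values in $\C$ and $L^2(K)$, such that
\[
D(k)\,(P-k^2)^{-1}f=G_k*F_k\quad\mbox{outside $K$}
\]
for small $k$ with $\Im k>0$.
\end{lemma}

\begin{proof}
Choose smooth $\chi_0,\chi_1,\chi_2$ supported in $K$, with $\chi_0=1$ near the support of $P+\Delta$, and $\chi_{j+1}=1$ near $\supp\chi_j$. Let $R_0(k)$ be the convolution with $G_k$. For $k_0=\i\kappa$, $\kappa>0$, let $R=(P-k_0^2)^{-1}$, and set
\[
Q(k)=(1-\chi_0)R_0(k)(1-\chi_1)+\chi_2R\chi_1 .
\]
Then $(P-k^2)Q(k)=I+T(k)$, where
\[
T(k)=[\Delta,\chi_0]R_0(k)(1-\chi_1)-[\Delta,\chi_2]R\chi_1+(k_0^2-k^2)\chi_2R\chi_1
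\]
is compact on $L^2(K)$. We have $\|T(k_0)\|\le C/\kappa$, and we fix $\kappa$ so that this is less than $1$. By the analytic Fredholm theorem, $I+T(k)$ is invertible for $\Im k>0$ outside a discrete set. For such $k$,
\begin{equation}\label{res}
(P-k^2)^{-1}f=G_k*\big((1-\chi_1)(I+T(k))^{-1}f\big)\quad\mbox{outside $K$}.
\end{equation}

If $n=3$, then $G_k$ is admissible. If $n=2$, then $G_k+(2\pi)^{-1}\log k$ is admissible. Therefore $T(k)$ is the sum of an admissible compact operator and of $T_1\log k$, with $T_1$ of rank at most one. Approximating the admissible part at $k=0$ by an operator $T_2$ of finite rank, we write
\[
T(k)=E(k)+T_1\log k+T_2,
\]
with $E$ admissible and $\|E\|<1/2$ near $k=0$. Then
\[
I+T=(I+B)(I+E),\qquad B=(T_1\log k+T_2)(I+E)^{-1}.
\]
The range of $B$ lies in a fixed finite dimensional space $\mathcal N$. Let $D_0(k)=\det(I+B|_{\mathcal N})$, which is not identically zero. By Cramer's rule, $D_0$ and $D_0(I+T)^{-1}$ are polynomials in $\log k$ with admissible coefficients. They become admissible after multiplication by a large power $k^s$. The lemma now follows from \eqref{res}, with $D=k^sD_0$.
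\end{proof}

\end{document}
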